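\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathfrak g}\newcommand{\N}{\mathfrak n}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Correlation functions in integrable modules]
{On correlation functions of Drinfeld currents in integrable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the correlation functions of the positive Drinfeld currents
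in the integrable highest weight modules of untwisted quantum affine
algebras, for every type, level and highest weight, and for every $q$
which is not a root of unity. They are cut out by the wheel conditions,
by vanishing on $q$-strings, and by a quadratic bound for the order at
the origin. For $q=1$ we obtain presentations of the principal subspaces
of all standard modules. This proves a conjecture of Sadowski and extends
it to all types.
\end{abstract}

\maketitle

\subsection*{Introduction}

Let $\bar\G$ be a simple complex Lie algebra and $\G$ the corresponding
untwisted affine Kac--Moody algebra. Matrix elements of products of the
positive Drinfeld currents $e_i(z)$ of $U_q\G$ are expansions of rational
functions. The problem solved here is to decide which rational functions
occur in a given integrable module.

Write $\al_i$, $i\in I$, for the simple roots of $\bar\G$, $(a_{ij})$ for
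its Cartan matrix and $\delta$ for the null root of $\G$. The invariant
form is normalized by $(\al_i,\al_i)=2d_i$, with $d_i=1$ for short roots,
and $q_i=q^{d_i}$. Throughout, either $q\in\CC^\times$ is not a root of
unity, or $q=1$ and $U_q\G$ means $U\G$. Let $V$ be a highest weight
module, and let $v\in V$ and $\eta\in V^*$ be weight vectors. We call
\begin{equation}\label{corr}
F=\prod_{a<b}\frac{z_a-q^{(\al_{i_a},\al_{i_b})}z_b}{z_a-z_b}\;
\langle\eta,e_{i_1}(z_1)\cdots e_{i_n}(z_n)v\rangle
\end{equation}
a \emph{correlation function} of $v$. The \emph{colour} of $z_a$ is $i_a$.
The \emph{weight} of a set $B$ of variables is $\sum_{z_a\in B}\al_{i_a}$,
and the weight of $F$ is that of the set of all its variables.

The following properties hold in any $V$. They are due to Feigin and
Stoyanovsky for $q=1$, and to Enriquez in the quantum case, where type
$G_2$ requires an identity of Ding and Jing.

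\begin{thm}[\cite{FS,E1,DJ}]\label{known}
The series \eqref{corr} is the expansion, for $|z_1|\gg\cdots\gg|z_n|$,
of a homogeneous rational function which does not depend on the order of
the pairs $(i_a,z_a)$. Moreover:

1) $F$ is symmetric in the variables of each colour, and
$A=F\prod(z_a-z_b)$ is a Laurent polynomial, the product being over the
pairs $a<b$ with $a_{i_ai_b}<0$;

2) if $a_{ij}<0$, then $A$ vanishes when a variable of colour $j$ is equal
to $w$ and $1-a_{ij}$ variables of colour $i$ are equal to
$q_i^{a_{ij}}w,\ q_i^{a_{ij}+2}w,\ \dots,\ q_i^{-a_{ij}}w$.
\end{thm}

The wheel conditions 2) are now known to give a complete description of
the \emph{algebra} of currents (\cite{NT}; see \cite{N} for Kac--Moody
types), but they carry no information on $V$.

From now on, $V$ is irreducible and integrable, with highest weight
$\Lambda$ of level $k\ge1$. We set
$$\kappa=(\Lambda,\delta)=k\max_i d_i,\qquad k_i=\kappa/d_i .$$
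A nonzero vector is \emph{extremal} if its weight is conjugate to
$\Lambda$ under the affine Weyl group. Our main result is

\begin{thm}\label{main}
Let $v\in V$ be an extremal vector of weight $\xi$, for instance the
highest weight vector. A homogeneous rational function $F$ is a
correlation function of $v$ if and only if it satisfies 1), 2) and the
following two conditions:

3) $F$ vanishes when $k_i+1$ variables of colour $i$ are equal to
$z,\ q_i^2z,\ \dots,\ q_i^{2k_i}z$;

4) when the variables of a set $B$ of weight $\beta$ are multiplied by
$\epsilon$, the order of $F$ at $\epsilon=0$ is at least
$$d_\xi(\beta)=\frac{(\beta,\beta)+2(\xi,\beta)}{2\kappa}.$$
\end{thm}

This also settles the case of an arbitrary vector $v$, and gives a
functional model of the whole module.

\begin{cor}\label{cor}
a) The correlation functions of all the weight vectors of $V$ are exactly
the homogeneous rational functions satisfying 1), 2) and 3). In
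particular, this set depends only on the level of $V$.

b) For each weight $\nu$ of $V$ there is an extremal weight $\xi$, with
$\nu=\xi+\beta-d\delta$, such that \eqref{corr} identifies $V_\nu^*$ with
the space of functions of weight $\beta$ and degree $d$ satisfying 1)--4).
\end{cor}

For $\SL_2$, results of this kind are due to Feigin and Stoyanovsky
\cite{FS} when $q=1$, and to Ding and Feigin \cite{DF} in the quantum
case. The necessity of 3) was found by Ding and Miwa \cite{DM} in type
$A$. We know of no earlier description of the correlation functions of
integrable modules of positive level for $q\neq1$ and $\bar\G$ of
arbitrary type.

For $q=1$, the correlation functions of the highest weight vector
$v_\Lambda$ span the graded dual of the \emph{principal subspace}
$U(L\bar\N)v_\Lambda$. Here $\bar\N$ is the positive nilpotent subalgebra
of $\bar\G$ and $L\bar\N=\bar\N[t,t^{-1}]$. In this case fewer relations
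suffice. For a positive root $\gamma$ of $\bar\G$, let $x_\gamma$ be a
root vector, write $x[n]=x\otimes t^n$, and set
$k_\gamma=2\kappa/(\gamma,\gamma)$ and
$c_\gamma=k_\gamma-\langle\Lambda,\gamma^\vee\rangle$.

\begin{thm}\label{pres}
Let $q=1$. The annihilator of $v_\Lambda$ in $U(L\bar\N)$ is the left
ideal generated by $\bar\N[t]$, by the elements
$x_\gamma[-1]^{c_\gamma+1}$ for $\gamma>0$, and by the coefficients of the
series $\big(\sum_{n<0}e_i[n]z^{-n}\big)^{k_i+1}$ for $i\in I$.
\end{thm}

This was known for $\SL_2$ (\cite{FS,CLM1}), at level one in types $A,D,E$
(\cite{CLM2}), for $\SL_3$ (\cite{S}), and for certain families of weights
including the $k\Lambda_0$ (see \cite{BK} and the references there). For
$\SL_n$ and arbitrary $\Lambda$, it is the conjecture of \cite{S}.

In sect.~\ref{s:forms}, we restate Thm.~\ref{main} as a description of the
annihilator of $v$. The necessity of 3) is proved in
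sect.~\ref{s:strings}. For the converse, we follow \cite{FS} in viewing
the space generated from $v$ by the currents as a limit of Demazure
modules. These modules are characterized by a bound on the norms of their
weights (sect.~\ref{s:dem}). The resulting relations involve the
\emph{negative} currents, and the main step (sect.~\ref{s:proof}) is to
eliminate them. After this, only 4) and relations in a single colour
remain; the latter are treated in sect.~\ref{s:one}. Thm.~\ref{pres} is
proved in sect.~\ref{s:pres}. Roots of unity and twisted affine algebras
are not considered.

\section{Properties 1), 2) and 4) of the correlation functions}
\label{s:forms}

Let $E_j,F_j$, $j\in I\cup\{0\}$, be the Chevalley generators of $U_q\G$.
Let $U^+$ be the subalgebra generated by the $E_j$, and $\cK$ the Cartan
subalgebra. The Drinfeld generators $e_i[n]$, $f_i[n]$, $h_i[r]$ have
weights $\al_i+n\delta$, $-\al_i+n\delta$, $r\delta$. We have
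$E_i=e_i[0]$, $F_i=f_i[0]$ and $e_i(z)=\sum_n e_i[n]z^{-n}$. The central
element $C$ acts on $V$ by $q^\kappa=q_i^{k_i}$. For $q\ne1$, the defining
relations include
\begin{gather}
(z-q^{(\al_i,\al_j)}w)e_i(z)e_j(w)=(q^{(\al_i,\al_j)}z-w)e_j(w)e_i(z),
\label{ee}\\
\phi_i^\pm(C^{\mp1/2}z)\,e_i(w)=\frac{q_i^2z-w}{z-q_i^2w}\,
e_i(w)\,\phi_i^\pm(C^{\mp1/2}z),\label{phie}\\
[e_i(z),f_j[n]]=\delta_{ij}\,
\frac{(z/C)^n\phi_i^+(C^{-1/2}z)-(Cz)^n\phi_i^-(C^{1/2}z)}{q_i-q_i^{-1}}.
\label{ef}
\end{gather}
Here $\phi_i^\pm(z)$ is the Cartan current, a power series in $z^{\mp1}$,
and \eqref{phie} is expanded accordingly.

Let $\cN$ be the subalgebra generated by the $e_i[n]$, and $\cN^\ge$ the
subalgebra generated by those with $n\ge0$. We shall use four standard
facts.

(a) Multiplication identifies $U_q\G$ with the tensor product of $\cN$,
the loop Cartan subalgebra and the subalgebra generated by the $f_i[n]$.
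The algebra $\cN$ is defined by \eqref{ee} and the quantum Serre relations
(\cite{B,H}). For $q=1$, it is $U(L\bar\N)$ and is defined by the
classical forms of these relations, in which $e_i(z)$ commutes with
$e_i(w)$ (\cite{FS,E2}).

(b) Up to powers of $C^{1/2}$, the $e_i[n]$ with $n\ge0$ belong to $U^+$.
The subalgebra $\cP$ generated by $\cK$ and the $e_i[n]$, $f_i[n]$,
$h_i[r]$ with $n\ge0$, $r>0$, contains $U^+$ (\cite{B}).

(c) There is an invertible operator $T$ on $V$ such that
$Te_i[n]T^{-1}=c_i\,e_i[n+2]$, with nonzero scalars $c_i$. It is
Lusztig's braid group operator for the translation by $\pm2\rho^\vee$
(\cite{B,L}), and it permutes the weight spaces by this translation. We
write $T\xi$ for the weight of $Tv$, so that
$(T\xi,\al_i)=(\xi,\al_i)-2\kappa$.

(d) Every weight $\nu$ of $V$ satisfies $|\nu|^2\le|\Lambda|^2$
(\cite[Prop.~11.4]{Kac}; the character of $V$ does not depend on $q$).

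We call a weight $\nu$ \emph{excessive} if $|\nu|^2>|\Lambda|^2$. Fix an
extremal vector $v$ of weight $\xi$, and let $\cN_{\beta,d}$ be the
subspace of $\cN$ of weight $\beta-d\delta$. Since
$$|\xi+\beta-d\delta|^2-|\Lambda|^2=2\kappa\,(d_\xi(\beta)-d),$$
the weight $\xi+\beta-d\delta$ is excessive exactly when $d<d_\xi(\beta)$.
Let $\cI_0$ be the left ideal of $\cN$ generated by the $\cN_{\beta,d}$
with $d<d_\xi(\beta)$. By (d), $\cI_0v=0$.

For a homogeneous linear form $\varphi$ on $\cN/\cI_0$, define $F_\varphi$
by \eqref{corr}, with the matrix element replaced by
$\varphi(e_{i_1}(z_1)\cdots e_{i_n}(z_n))$.

\begin{prop}\label{dual}
The map $\varphi\mapsto F_\varphi$ is a bijection from the dual of
$(\cN/\cI_0)_{\beta,d}$ to the space of rational functions of weight
$\beta$ and degree $d$ satisfying 1), 2) and 4).
\end{prop}

\emph{Proof.} A homogeneous linear form on the free algebra generated by
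the $e_i[n]$ is a family of series
$f_{\mathbf i}=\varphi(e_{i_1}(z_1)\cdots e_{i_n}(z_n))$. It kills the
left ideal generated by the words whose weight, added to $\xi$, is
excessive, if and only if
\begin{equation}\label{order}
\text{each monomial of $f_{\mathbf i}$ has degree
$\ge d_\xi(\al_{i_a}+\dots+\al_{i_n})$ in $z_a,\dots,z_n$},
\end{equation}
for all $\mathbf i$ and $a$. The $f_{\mathbf i}$ then belong to
$\CC((z_1))\cdots((z_n))$.

For such series, the relations of $\cN$ have a known translation
(\cite{FS} for $q=1$; \cite[sects.~1--3]{E1} and \cite{DJ} otherwise; see
also \cite{NT}). The quadratic relations hold if and only if all the
$f_{\mathbf i}$ come, through \eqref{corr}, from a single rational
function satisfying 1). A Serre relation then evaluates to the product of
$A$, an invertible series and a sum of linearly independent
delta-functions supported on the loci in 2). So the Serre relations are
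equivalent to 2).

Finally, the prefactor in \eqref{corr} is an invertible power series in
the ratios $z_{a+1}/z_a$. Hence \eqref{order} holds for $f_{\mathbf i}$ if
and only if it holds for the expansion of $F_\varphi$. This is 4) for
$B=\{z_a,\dots,z_n\}$, and every $B$ arises in this way for some ordering
of the variables. \qed\medskip

Set
$$\cE_i(z_1,\dots,z_n)=\prod_{a<b}\frac{z_a-q_i^2z_b}{z_a-z_b}\;
e_i(z_1)\cdots e_i(z_n).$$
Apply this series to a vector of $V$, or to the class $\bar1$ of $1$ in
$\cN/\cI_0$. By 1), the result is a symmetric series whose exponents are
bounded below. We may therefore specialize it and define
$$S_i(z)=\cE_i(z,q_i^2z,\dots,q_i^{2k_i}z).$$
Let $\cI=\cI(\xi)$ be the left ideal containing $\cI_0$ such that
$\cI/\cI_0$ is generated by the coefficients of the $S_i(z)\bar1$.

Place $k_i+1$ variables of colour $i$ last in \eqref{corr}. The factors
which link them to the other variables remain invertible after the
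specialization. So $\varphi$ vanishes on $\cI$ if and only if $F_\varphi$
satisfies 3). By Prop.~\ref{dual}, Thm.~\ref{main} is therefore equivalent
to
\begin{equation}\label{goal}
\{X\in\cN\mid Xv=0\}=\cI(\xi).
\end{equation}

\begin{remark}
Condition 4) cannot be restricted to single variables. Take
$\bar\G=\SL_3$ and $\xi=\Lambda_1+\Lambda_2$, and let $z_1,z_2$ have
colours $1,2$. The function $z_1z_2/(z_1-z_2)$ satisfies 1)--3), and it
satisfies 4) for $B=\{z_1\}$ and $B=\{z_2\}$. But its degree is
$1<d_\xi(\al_1+\al_2)=3/2$.
\end{remark}

\section{Vanishing on strings}\label{s:strings}

The next statement gives $\cI v=0$, which is one half of \eqref{goal}.

\begin{prop}\label{string}
We have $S_i(z)v=0$ for every extremal vector $v$.
\end{prop}

\emph{Proof.} For $q=1$, this is the relation $e_i(z)^{k_i+1}=0$ of
\cite{LP}. Let $q\ne1$. Commute $f_i[n]$ through
$\cE_i(z_1,\dots,z_m)$ by means of \eqref{ef}. Then use \eqref{phie} to
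move $\phi_i^+$ to the right and $\phi_i^-$ to the left. If $\cE_i^{(a)}$
denotes $\cE_i$ with the variable $z_a$ omitted, we find
\begin{align*}
(q_i-q_i^{-1})\,[\cE_i,f_i[n]]
={}&\sum_a (z_a/C)^n\prod_{b\ne a}\frac{q_i^2z_a-z_b}{z_a-z_b}\;
\cE_i^{(a)}\,\phi_i^+(C^{-1/2}z_a)\\
&-\sum_a (Cz_a)^n\prod_{b\ne a}\frac{z_a-q_i^2z_b}{z_a-z_b}\;
\phi_i^-(C^{1/2}z_a)\,\cE_i^{(a)} .
\end{align*}
Multiply by $\prod_{a<b}(z_a-z_b)$ and apply to a vector of $V$. Each term
then has exponents bounded below, so we may take $m=k_i+1$ and
$z_a=q_i^{2a-2}z$.

In the first sum, only the term with $z_a=q_i^{2k_i}z$ survives. In the
second sum, only the term with $z_a=z$ survives. Since $C=q_i^{k_i}$, both
depend on $n$ through the same factor $(Cz)^n$. Thus
\begin{equation}\label{single}
[S_i(z),f_i[n]]=(Cz)^nR_i(z),
\end{equation}
with $R_i(z)$ independent of $n$.

Set $\la=\langle\xi,\al_i^\vee\rangle$ and $n_0=\lceil\la/k_i\rceil$. For
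$n\ge n_0$, the weight $\xi-\al_i+n\delta$ is excessive, so $f_i[n]v=0$.
By \eqref{single},
$$f_i[n_0+1]\,S_i(z)v=Cz\,f_i[n_0]\,S_i(z)v .$$
Suppose that $S_i(z)v\neq0$, and let $u$ be its lowest nonzero
coefficient. The last equation gives $f_i[n_0+1]u=0$.

The elements $f_i[n_0+1]$ and $e_i[-n_0-1]$ generate a copy of
$U_{q_i}\SL_2$, of which we take the first as raising operator. It acts
locally finitely on $V$, by (d). The weight of $u$ for this copy is
$$(n_0+1)k_i-\la-2(k_i+1)=(n_0k_i-\la)-k_i-2<0 .$$
A nonzero vector of negative weight cannot be killed by the raising
operator, so we have a contradiction. \qed\medskip

\begin{remark}
In type $A$, this vanishing was obtained in \cite{DM} from level one
vertex operators and the Drinfeld coproduct. The proof above uses no
realization of $V$.
\end{remark}

\section{Demazure modules}\label{s:dem}

Let $D(\xi)=U^+v$ be the Demazure module of the extremal weight $\xi$. For
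$j\in I\cup\{0\}$, let $U_j$ be the copy of $U_{q_j}\SL_2$ attached to
$E_j,F_j$. We use two results of Kashiwara \cite[sect.~3]{Kas}.

(K1) The character of $D(\xi)$ does not depend on $q$.

(K2) If $(\xi,\al_j)<0$, then $D(\xi)=\CC[F_j]D(s_j\xi)$ is a
$U_j$-module. It has a composition series such that, in each composition
factor, the subspace induced by $D(s_j\xi)$ is either the whole factor or
its highest weight line.

Indeed, Demazure modules are spanned by subsets of the global basis, and
(K2) is the string property of these subsets, the $j$-strings being
ordered by decreasing length. The global basis is defined over
$\ZZ[q,q^{-1}]$, and the $q$-integers do not vanish at our values of $q$.
So both statements hold at these values.

We shall also use twice the following consequence of the Serre relations.
If a $U^+$-module is generated by a vector which is killed by a power of
$E_j$, then $E_j$ is locally nilpotent on it.

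\begin{prop}\label{norm}
Let $M$ be a weight module over $\cK U^+$ which has no excessive weight,
and let $m\in M$ have weight $\xi$. Then any $X\in U^+$ with $Xv=0$
satisfies $Xm=0$.
\end{prop}

\emph{Proof.} Let $U^+\one$ be the free $U^+$-module on a generator of
weight $\xi$. Let $J$ be the submodule generated by its vectors of
excessive weight, and set $\widetilde D(\xi)=U^+\one/J$. By (d),
$\widetilde D(\xi)$ maps onto $D(\xi)$. We must show that this map is
injective, and we argue by induction on the height of $\Lambda-\xi$.

If $\xi=\Lambda$, all the $\xi+\al_j$ are excessive, and
$\widetilde D(\xi)$ is a line. Otherwise choose $j$ with
$N=-\langle\xi,\al_j^\vee\rangle>0$. The action on $U^+\one$ extends to
the algebra generated by $\cK U^+$ and $F_j$, with $F_j\one=0$.

We claim that $J$ is stable under $F_j$. The vector $a=E_j^{N+1}\one$ has
excessive weight and is killed by $F_j$. So $U^+a$ is an $F_j$-stable
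subspace of $J$. The quotient $U^+\one/U^+a$ is a direct sum of
finite-dimensional irreducible $U_j$-modules. In each of them, the lowest
weight has the largest norm. Hence $J/U^+a$ is generated over $U^+$ by
weight vectors killed by $F_j$, and the claim follows.

Thus $\widetilde D(\xi)$ is a locally finite $U_j$-module. The vector
$m'=E_j^N\one$ has weight $s_j\xi$, and $\one$ is a multiple of $F_j^Nm'$.
So $\widetilde D(\xi)=\CC[F_j]M'$, where $M'=U^+m'$. By induction, $M'$ is
a quotient of $D(s_j\xi)$.

The filtration of (K2) now gives a filtration $(M'_r)$ of $M'$ by
$E_j$-stable weight subspaces. The $M_r=\CC[F_j]M_r'$ form a filtration of
$\widetilde D(\xi)$ by $U_j$-submodules. Suppose that the $r$-th
composition factor of $D(\xi)$ has dimension $l+1$. By (K2),
$M_r/M_{r-1}$ is generated by one vector, which either has weight $l$ and
is killed by $E_j$, or has weight $-l$ and is killed by $E_j^{l+1}$. In a
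locally finite $U_j$-module, such a vector generates a submodule of
dimension at most $l+1$. Therefore $\dim\widetilde D(\xi)\le\dim D(\xi)$.
\qed\medskip

Say that $\xi$ is \emph{antidominant} if $(\xi,\al_i)\le0$ for all
$i\in I$. By (c), $T^N\xi$ is antidominant for large $N$.

Let $\cH$ be the subalgebra generated by $\cK$ and the $h_i[r]$, $r>0$.
Let $\cY$ be the subalgebra generated by the $f_i[n]$, $n\ge0$. The
commutation relations and (a) show that multiplication is a bijection
\begin{equation}\label{tri}
\cN^\ge\otimes\cH\otimes\cY\longrightarrow\cP .
\end{equation}
If $\xi$ is antidominant, then by (d) the vector $v$ is killed by the
$f_i[n]$, $n\geq0$, and by the $h_i[r]$, $r>0$. Hence
$D(\xi)=\cP v=\cN^\ge v$, by (b). For any extremal $v$, it follows that
\begin{equation}\label{limit}
\cN v=\bigcup_{N\gg0}T^{-N}D(T^N\xi),
\end{equation}
and that this union is increasing. By (K1), the character of $\cN v$ does
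not depend on $q$.

\begin{remark}
For reductive groups, the characterization of Demazure modules by the
lengths of their weights goes back to Polo \cite{P} and van der Kallen
\cite{vdK}. Prop.~\ref{norm} adapts their idea to the quantum affine case.
\end{remark}

\section{The case of a single colour}\label{s:one}

Let $\cN_i$ be the subalgebra of $\cN$ generated by the $e_i[n]$, for a
fixed $i$. It is the sum of the subspaces $\cN_{r\al_i,d}$.

\begin{prop}\label{one}
If $X\in\cN_i$ and $Xv=0$, then $X\in\cI$.
\end{prop}

\emph{Proof.} By Prop.~\ref{string}, $(\cN/\cI)_{r\al_i,d}$ maps onto
$\cN_{r\al_i,d}\,v$. It is enough to show that the dimension of the first
space does not exceed that of the second.

Write $\langle\xi,\al_i^\vee\rangle=sk_i+l$ with $0\le l<k_i$. The
Drinfeld generators of colour $i$ generate a copy of
$U_{q_i}\widehat{\SL}_2$. Shifting the modes of $e_i(z)$ and $f_i(z)$ by
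$s$, in opposite directions, is an automorphism of this algebra. It
multiplies correlation functions by a power of $z_1\cdots z_r$, compatibly
with 3) and 4). So we may assume that $s=0$. By (d), $v$ is then a highest
weight vector of weight $(k_i-l)\Lambda_0+l\Lambda_1$ for this subalgebra.

Call a partition $\pi_1\ge\dots\ge\pi_r\ge1$ of $d$ \emph{admissible} if
it has at most $k_i-l$ parts equal to $1$, and if
$\pi_a-\pi_{a+k_i}\ge2$ for all $a$. For $q=1$, the dimension of
$\cN_{r\al_i,d}\,v$ is the number of admissible partitions
(\cite{FS,CaLM}). By \eqref{limit} and (K1), applied to
$\widehat{\SL}_2$, the same is true for all our values of $q$.

The dual of $(\cN/\cI)_{r\al_i,d}$ is the space of symmetric Laurent
polynomials of degree $d$ in $r$ variables which satisfy 3) and 4). It
remains to show that the lexicographically largest monomial $z^\pi$ of a
nonzero such $F$ has an admissible exponent.

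Here $d_\xi(p\al_i)=p(p+l)/k_i$. Condition 4) for $p=1$ shows that all the
exponents in $F$ are positive. For $p=k_i-l+1$ we have $d_\xi(p\al_i)>p$,
so at most $k_i-l$ exponents of a monomial are equal to $1$.

Suppose now that $\pi_a-\pi_{a+k_i}\le1$. Let $H(z_a,\dots,z_{a+k_i})$ be
the coefficient in $F$ of the product of the $z_b^{\pi_b}$, for
$b\notin[a,a+k_i]$. It is nonzero, symmetric and homogeneous, and it
satisfies 3). The sequence $(\pi_a,\dots,\pi_{a+k_i})$ is the
lexicographically smallest nonincreasing sequence with its length and sum.
By the choice of $\pi$, no other such sequence occurs in $H$.

So $H$ is a nonzero multiple of a power of $z_a\cdots z_{a+k_i}$ times an
elementary symmetric polynomial. The value of the latter at
$(1,q_i^2,\dots,q_i^{2k_i})$ is a power of $q_i$ times a $q_i$-binomial
coefficient, hence nonzero. This contradicts 3). \qed\medskip

\begin{remark}
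This use of leading monomials is familiar from \cite{FS,DF,FJMM}.
\end{remark}

\section{Sufficiency of the conditions}\label{s:proof}

\emph{Proof of Thm.~\ref{main}.} Let $X\in\cN$ satisfy $Xv=0$. By
\eqref{goal} and Prop.~\ref{string}, we only have to show that
$X\in\cI(\xi)$.

Conjugation by $T$ maps $\cN_{\beta,d}$ to $\cN_{\beta,d-2\hgt\beta}$ and
multiplies $S_i(z)$ by a monomial. Since
$d_{T\xi}(\beta)=d_\xi(\beta)-2\hgt\beta$, it maps $\cI(\xi)$ to
$\cI(T\xi)$. Replacing $v$ by $T^Nv$ and $X$ by $T^NXT^{-N}$, we may
assume that $\xi$ is antidominant and that $X\in\cN^\ge$.

Let $P$ be the $\cP$-module induced from the character of $\cH\cY$ by
which this algebra acts on $v$, and let $\one$ be its generator. By
\eqref{tri}, the map $Y\mapsto Y\one$ identifies $\cN^\ge$ with $P$. There
is a morphism of $\cP$-modules $P\to V$ sending $\one$ to $v$. We shall
construct a $\cP$-submodule of $P$ which is contained in $\cI$ and
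contains all the vectors of excessive weight.

\emph{Step 1.} Set $a_i=E_i^{1-\langle\xi,\al_i^\vee\rangle}\one$ and
$K=\sum_{i\in I}\cP a_i$. We show that $K\subset\cI$.

The weights of $P$ have the form $\xi+\beta+n\delta$, where $\beta$ is a
sum of simple roots of $\bar\G$, and $\cH\cY$ can only lower $\beta$. So
the weights of $\cH\cY a_i$ lie in $\xi+\ZZ_{\ge0}\al_i+\ZZ\delta$, which
means that $\cH\cY a_i\subset\cN_i$. The image of $a_i$ in $V$ is zero,
hence so is the image of $\cH\cY a_i$. Prop.~\ref{one} now gives
$\cH\cY a_i\subset\cI$. Since $\cI$ is a left ideal,
$\cP a_i=\cN^\ge\cH\cY a_i\subset\cI$.

\emph{Step 2.} Let $O\subset P$ be the span of the vectors of excessive
weight, and set $J=K+\cN^\ge O$. By Step 1 and the definition of $\cI_0$,
we have $J\subset\cI$. We show that $J$ is a $\cP$-submodule.

For $i\in I$, the operators $E_i$ and $F_i$ are locally nilpotent on
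$P/K$. So $P/K$ is a direct sum of finite-dimensional irreducible
$U_q\bar\G$-modules. In each of them, the lowest weight has the largest
norm. Hence the image of $O$ is contained in the sum of the spaces
$\cN^\ge o$, where $o$ runs over the vectors of $P/K$ whose weight $\nu$
is both excessive and antidominant.

For such a vector $o$, the weights of $\cH\cY o$ have the form
$\nu-\beta+n\delta$, where $\beta$ is a sum of simple roots of $\bar\G$
and $n\ge0$. Since $(\nu,\beta)\le0$,
$$|\nu-\beta+n\delta|^2
=|\nu|^2-2(\nu,\beta)+(\beta,\beta)+2n\kappa\ \ge\ |\nu|^2 .$$
These weights are therefore excessive, and $\cH\cY o$ lies in the image of
$O$. By \eqref{tri}, $\cP o=\cN^\ge\cH\cY o\subset J/K$. Thus $J/K$ is the
sum of the submodules $\cP o$.

\emph{Step 3.} By (b) and Step 2, $P/J$ is a module over $\cK U^+$, and it
has no excessive weight. By (b) again, $X$ acts on $V$ and on $P/J$ as one
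and the same element of $U^+$. Since $Xv=0$, Prop.~\ref{norm} gives
$X\one\in J$. Hence $X\in\cI$. \qed\medskip

\emph{Proof of Cor.~\ref{cor}.} A reduced word for the translation
underlying $T$ contains every simple reflection, and its powers are
reduced. By (K2), any monomial in the $F_j$ applied to $v_\Lambda$
therefore belongs to $D(T^N\Lambda)$ for large $N$. So each weight space
of $V$ is contained in $\cN T^Nv_\Lambda$ for large $N$, and b) follows
from Thm.~\ref{main}.

In particular, any weight vector $u$ is a linear combination of
coefficients of series $e_{j_1}(w_1)\cdots e_{j_m}(w_m)T^Nv_\Lambda$. By
3), these series are killed by $S_i(z)$. Hence $S_i(z)u=0$, and the
correlation functions of $u$ satisfy 3).

Conversely, let $F$ be homogeneous and satisfy 1)--3). For $\beta\neq0$,
the number $d_{T^N\Lambda}(\beta)$ tends to $-\infty$ with $N$. So for
large $N$, the function $F$ satisfies 4) with $\xi=T^N\Lambda$, and it is
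a correlation function of $T^Nv_\Lambda$. This proves a). \qed\medskip

\begin{remark}
By \eqref{limit}, the dimensions of the spaces of functions satisfying
1)--4) are independent of $q$. They are computed by the Demazure character
formula for $D(T^N\xi)$, with $N$ large.
\end{remark}

\section{Application to the presentation of principal subspaces}
\label{s:pres}

In this section $q=1$. Let $\bar\G=\bar\N_-\oplus\bar{\mathfrak h}
\oplus\bar\N$, and let $y_\gamma$ be a root vector for $-\gamma$. To prove
Thm.~\ref{pres}, we keep Step 1 above and replace Prop.~\ref{norm} by the
following theorem of Chari and Venkatesh, written here in terms of lowest
weight vectors.

\begin{thm}[{\cite[Thm.~2]{CV}}]\label{cv}
Let $u$ be an extremal vector whose weight $\nu$ satisfies
$(\nu,\al_i)<0$ for all $i\in I$. For $\gamma>0$, write
$-\langle\nu,\gamma^\vee\rangle=(s_\gamma-1)k_\gamma+m_\gamma$ with
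$0<m_\gamma\le k_\gamma$. Then $D(\nu)$ is the $\bar\G[t]$-module
generated by a vector $u$ of weight $\nu|_{\bar{\mathfrak h}}$, subject to
the relations that $u$ is killed by $\bar\N_-[t]$, by
$t\bar{\mathfrak h}[t]$, by the $E_i^{1-\langle\nu,\al_i^\vee\rangle}$, by
the $x_\gamma[s_\gamma]$, and by the $x_\gamma[s_\gamma-1]^{m_\gamma+1}$
for which $m_\gamma<k_\gamma$.
\end{thm}

\emph{Proof of Thm.~\ref{pres}.} Let $\cI'$ be the left ideal in the
statement. It kills $v_\Lambda$, by (d) and Prop.~\ref{string}.

Conversely, let $X\in U(L\bar\N)$ kill $v_\Lambda$. We apply Thm.~\ref{cv}
to $u=T^Nv_\Lambda$, with $N$ large, and conjugate by $T^{-N}$. The Lie
algebra $\bar\G[t]$ becomes
$\mathfrak p=\N_N\oplus\mathfrak h_N\oplus\N_N^-$, where
\begin{itemize}
\item $\N_N$ is spanned by the $x_\gamma[n]$ with $n\ge-2N\hgt\gamma$;
\item $\N_N^-$ is spanned by the $y_\gamma[n]$ with $n\ge2N\hgt\gamma$;
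\item $\mathfrak h_N$ is spanned by $t\bar{\mathfrak h}[t]$ and a
subspace of the Cartan subalgebra of $\G$.
\end{itemize}
For large $N$, the element $X$ belongs to $U(\N_N)$, which we identify as
before with the induced $\mathfrak p$-module $P$.

We have $-\langle T^N\Lambda,\gamma^\vee\rangle
=(2N\hgt\gamma-1)k_\gamma+c_\gamma$, with $0\le c_\gamma\le k_\gamma$. So
Thm.~\ref{cv} shows that the kernel of $P\to V$ is generated over
$\mathfrak p$ by the vectors
$$a_i=e_i[-2N]^{\,1-\langle T^N\Lambda,\al_i^\vee\rangle}\one,\qquad
x_\gamma[0]\one,\qquad x_\gamma[-1]^{c_\gamma+1}\one .$$
It remains to see that the submodule generated by each of them lies in
$\cI'$.

For $a_i$, we repeat Step 1. The space
$U(\mathfrak h_N\oplus\N_N^-)a_i$ consists of polynomials in the $e_i[n]$
which kill $v_\Lambda$. These belong to $\cI'$ by the case of $\SL_2$
(\cite{FS,CLM1}). Hence $U(\mathfrak p)a_i\subset\cI'$.

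Let $b$ be one of the other vectors; it belongs to $\cI'$. Consider
$U(\mathfrak h_N)\,\N_N^-U(\N_N^-)\,b$. Its homogeneous elements have
degree at least $2N-c_\gamma-1$ in $t$, which is positive for large $N$.
Each PBW monomial of such a degree contains a factor from $\bar\N[t]$, and
we may order the PBW basis so that these factors stand on the right. So
this space lies in $U(L\bar\N)\bar\N[t]\subset\cI'$.

Finally, the action of $t\bar{\mathfrak h}[t]$ sends $b$ into
$U(L\bar\N)\bar\N[t]$ and preserves this left ideal. So
$U(\mathfrak h_N)b\subset\cI'$. Therefore
$U(\mathfrak p)b=U(\N_N)U(\mathfrak h_N)U(\N_N^-)b\subset\cI'$, and
$X\in\cI'$. \qed

\end{document}
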